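# Real versus complex K-theory for the maximal assembly map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maps induced in real and complex K-theory by any continuous map of compact metrizable spaces are the maximal Baum–Connes assembly maps of a single Hausdorff étale equivalence relation. In particular, there is such a relation whose topological K-theory is that of a point and whose maximal $C^*$-algebra has no K-theory at all.

It follows that Schick's comparison of real and complex assembly is sharp for groupoids. Unless $2$ is inverted, neither injectivity nor surjectivity passes between the two maximal assembly maps, in either direction. The corresponding problem for groups is not solved here.

## 1 Motivation

The real and the complex Baum–Connes assembly maps are isomorphisms at the same time [BK, Sch]. Geometric applications usually need only injectivity. There are two reasons to compare the two maps in this weaker sense, and to do so for the maximal completion.

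1. A closed spin manifold with fundamental group $\Gamma$ stably admits positive scalar curvature exactly when its Dirac class vanishes in $KO^\Gamma_*(\underline E\Gamma)$ [MWXYZ, Theorem 1.3]. Whether an index detects this is a question about the kernel of the *real* assembly map. Part of the obstruction is $2$-torsion, whereas [Sch] compares the real and complex kernels only after $2$ is inverted.

2. The reduced assembly map of a group need not be injective [OA1]. The maximal one is therefore the natural candidate for a general theorem. It is also free of the exactness defect behind the counterexamples of [HLS], which led to the reformulation in [BGW].

The central question is whether the maximal assembly map of every discrete group is injective. **This paper does not answer that question.** It answers the analogous one for étale groupoids, where the maximal assembly map turns out to be arbitrary. The only general relations between its real and complex versions are those that hold for every homomorphism of real $C^*$-algebras.

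## 2 Real versus complex assembly

Throughout, *groupoid* means second countable, locally compact, Hausdorff, étale groupoid. It is *principal* if its isotropy groups are trivial, and *ample* if its unit space is totally disconnected. For a separable real $\mathcal H$-$C^*$-algebra $C$ there are maximal assembly maps [Tu]
$$
\mu_{\mathbb R}\colon KO^{\rm top}_*(\mathcal H;C)\to KO_*(C\rtimes_{\max}\mathcal H),\qquad
\mu_{\mathbb C}\colon K^{\rm top}_*(\mathcal H;C_{\mathbb C})\to K_*(C_{\mathbb C}\rtimes_{\max}\mathcal H).
$$
When no coefficients are mentioned, $C=C_0(\mathcal H^{(0)},\mathbb R)$. Injectivity and surjectivity always refer to all degrees at once.

Schick [Sch], extending work of Boersema [Boe], relates the two maps by a long exact sequence. He points out that this sequence alone cannot transfer injectivity at the prime $2$. His example is algebraic and is not an assembly map.

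Higson, Lafforgue and Skandalis [HLS] used Kazhdan projections to show that *reduced* assembly for groupoids can fail to be injective or surjective. The kernel class of their example survives in the maximal algebra. The closest predecessor of this paper is [OA2]. There a Kazhdan projection is slid along finite towers of congruence quotients, which gives a class in the kernel of the complex maximal coarse assembly map. In groupoid terms, that example has the noncommutative coefficients $\ell^\infty(X,\mathcal K)$.

We borrow the idea of sliding along a tower. Our tower is a single infinite one, a $2$-adic relative of Roe's warped cones [Roe]. It needs no noncommutative coefficients, and it lets us compute both sides of the assembly map.

**Theorem 2.1.** *Let $f\colon X'\to X$ be a pointed continuous map of compact metrizable spaces. There is a principal groupoid $\mathcal G_f$ whose maximal assembly maps $\mu_{\mathbb R}$ and $\mu_{\mathbb C}$ are isomorphic to*
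$$
f^*\colon \widetilde{KO}^{-*}(X)\to\widetilde{KO}^{-*}(X')\quad\text{and}\quad f^*\colon \widetilde K^{-*}(X)\to\widetilde K^{-*}(X').
$$

**Corollary 2.2.** *There is a principal groupoid with the real and complex topological K-theory of a point, such that the K-theory of its real and complex maximal $C^*$-algebras is zero.*

*Proof.* Take $X=S^0$, and let $X'$ be a point. ∎

**Corollary 2.3.** *Each of the following occurs for a principal groupoid, without coefficients.*

1. *$\mu_{\mathbb C}$ is injective and $\mu_{\mathbb R}$ is not.*
2. *$\mu_{\mathbb C}$ is surjective and $\mu_{\mathbb R}$ is not.*
3. *$\mu_{\mathbb R}$ is surjective and $\mu_{\mathbb C}$ is not.*
4. *$\mu_{\mathbb R}$ is injective and $\mu_{\mathbb C}$ is not.*

*Proof.* In any cohomology theory, a map $f\colon X'\to X$ induces a surjection if and only if the inclusion of $X$ in the mapping cone of $f$ induces an injection. So (3) gives (4).

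For (1), take the map of degree two of $S^2$. It is injective on complex K-theory and kills the $2$-torsion in real K-theory. The cofibre sequence $\mathbb RP^2\to S^2\xrightarrow{2}S^2$ then gives (2).

For (3), let $N\subset\widetilde K^*(\mathbb CP^2)$ be the $K^*(pt)$-submodule generated by the complexifications of real classes of all degrees. The restriction of a real class to $S^2\subset\mathbb CP^2$ is annihilated by $\eta\in KO_1(\mathbb R)$, so its complexification is divisible by $2$. Restriction to $S^2$ is onto in complex K-theory. Hence $N$ is a proper submodule.

Choose finitely many generators of the groups $\widetilde{KO}(\Sigma^j\mathbb CP^2)$, $0\le j\le7$. Classify each by a map to a Grassmannian $\mathrm{Gr}_n(\mathbb R^m)$. By the Atiyah–Segal theorem [AS], we can enlarge $m$ so that every complex K-class pulled back from the Grassmannian comes from $R(O(n))$. All representations of $O(n)$ are real, so these classes lie in $N$.

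Suspend these maps $8-j$ times and add them, using a pinch map. This gives a map from $\Sigma^8\mathbb CP^2$ to a wedge of suspended Grassmannians. It is onto in real K-theory, and its image in complex K-theory lies in $N$. ∎

**Theorem 2.4.** *Theorem 2.1 and Theorem 2.6 below also hold for the reduced assembly maps, with the same groupoids and coefficients. In these examples the map from the maximal to the reduced algebra is an isomorphism in K-theory.*

**Remark 2.5.** No intermediate completion repairs these examples. By Theorem 2.4, the assembly map into any such completion has kernel $\ker f^*$, and it is not onto unless $f^*$ is onto.

Theorem 2.1 is the commutative case of the following result.

**Theorem 2.6.** *There is a principal ample groupoid $\mathcal H$ with the following property. For each homomorphism $\varphi\colon A\to B$ of separable real $C^*$-algebras, there is a separable real $\mathcal H$-algebra $C_\varphi$ whose maximal assembly maps are isomorphic to*
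$$
\varphi_*\colon KO_*(A)\to KO_*(B)\quad\text{and}\quad\varphi_*\colon K_*(A_{\mathbb C})\to K_*(B_{\mathbb C}).
$$
*If $A$ and $B$ are of the form $C_0(\,\cdot\,,\mathbb R)$, then so is $C_\varphi$.*

## 3 Proofs of the theorems

We use three facts about complex topological K-theory.

* **(F1)** Let $\mathcal H$ be ample, and let $C\to C'$ be an equivariant homomorphism of separable $\mathcal H$-algebras. Suppose that
 $$K_*(C|_{\mathcal L^{(0)}}\rtimes\mathcal L)\to K_*(C'|_{\mathcal L^{(0)}}\rtimes\mathcal L)$$
 is an isomorphism for each compact open subgroupoid $\mathcal L$. Then $K^{\rm top}_*(\mathcal H;C)\to K^{\rm top}_*(\mathcal H;C')$ is an isomorphism. This is the going-down theorem of [Bö].

* **(F2)** Assembly is an isomorphism for proper coefficient algebras [BP].

* **(F3)** If $\mathcal H$ acts on a second countable locally compact space $V$, the forgetful map identifies the assembly map of $\mathcal H\ltimes V$ with that of $\mathcal H$ with coefficients in $C_0(V)$. See [STY, Lemma 4.1] for a proper anchor map. In general it follows from the description of assembly by a Dirac morphism [BP], since a Dirac morphism pulls back to a Dirac morphism.

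The exact sequence of [Sch, Section 2] is obtained from a semisplit extension with trivial action and from exterior products with non-equivariant classes. Its construction therefore applies to groupoid-equivariant KK-theory. It is natural in the coefficients and commutes with assembly and with forgetful maps. By [Sch, Lemma 3.1], each real map occurring in (F1)–(F3) is an isomorphism as soon as its complex counterpart is.

Theorem 2.1 follows from Theorem 2.6 applied to
$$f^*\colon C_0(X\setminus pt,\mathbb R)\to C_0(X'\setminus pt,\mathbb R).$$
Write $C_\varphi=C_0(V,\mathbb R)$, put $\mathcal G_f=\mathcal H\ltimes V$, and use (F3). It remains to prove Theorems 2.6 and 2.4.

### A free action of a Kazhdan group

Let $L=SL_3(\mathbb Q_2)$. Consider the special unitary group of the standard hermitian form in three variables over $\mathbb Q(\sqrt{-7})$. Its real points form a compact group. Its $\mathbb Q_2$-points form $L$, because $2$ splits in $\mathbb Q(\sqrt{-7})$. Its $\mathbb Z[\frac12]$-points are therefore a cocompact lattice in $L$ [Bor].

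Let $\Lambda$ be a torsion-free subgroup of finite index in this lattice. Put $\Omega=L/\Lambda$, with its invariant probability measure.

Choose $s\in2\mathbb Z_2$ transcendental over $\mathbb Q$. Let $G\subset L$ be generated by the elementary matrices over $\mathbb Z[s,s^{-1}]$. This ring is dense in $\mathbb Q_2$, so $G$ is dense in $L$. As a discrete group, $G$ is finitely generated and has property (T). This is a theorem of Shalom and Vaserstein; see [EJ].

**Lemma 3.1.** *The group $G$ acts freely on $\Omega$.*

*Proof.* An element $g$ with a fixed point is conjugate in $L$ to some $\lambda\in\Lambda$. The coefficients of their common characteristic polynomial are algebraic and lie in $\mathbb Z[s,s^{-1}]$, so they are integers. Viewed as a complex matrix, $\lambda$ is unitary. By Kronecker's theorem it has finite order. Thus $\lambda=1$ and $g=1$. ∎

For $k\ge1$ let $U_k$ be the kernel of $SL_3(\mathbb Z_2)\to SL_3(\mathbb Z/2^k)$. These groups act freely on $\Omega$, and $[U_k:U_{k+1}]=2^8$. Put $U_k=L$ for $k\le0$. For each $g\in G$ there is $j(g)\ge0$ such that
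$$
g^{\pm1}U_{k+j}\,g^{\mp1}\subset U_k\qquad\text{for all }k\in\mathbb Z,\ j\ge j(g).\tag{3.2}
$$
Let $e_k$ be the projection of $L^2(\Omega)$ onto the $U_k$-invariant functions. The following is a quantitative form of Mautner's phenomenon. It is essential that its constant does not depend on $j$.

**Lemma 3.3.** *For each $j\ge0$ there are $g_1,\dots,g_8\in G$ such that*
$$
\|(1-e_k)\xi\|^2\le32\sum_{i=1}^8\|(1-e_{k+j})g_i\xi\|^2\qquad\text{for all }k\ge1,\ \xi\in L^2(\Omega).
$$

*Proof.* The six matrices $E_{ab}$ with $a\ne b$, together with
$$(1+E_{21})E_{12}(1-E_{21})\quad\text{and}\quad(1+E_{32})E_{23}(1-E_{32}),$$
form a basis $n_1,\dots,n_8$ of $\mathfrak{sl}_3(\mathbb Z)$. Each $n_i$ is conjugate to $E_{12}$ under $SL_3(\mathbb Z)$.

For $l\ge k$, the group $U_l/U_{l+1}\cong\mathfrak{sl}_3(\mathbb F_2)$ is central in $U_k/U_{l+1}$. By successive approximation, every $u\in U_k$ is therefore a product $u_1\cdots u_8$ with $u_i\in1+2^k\mathbb Z_2n_i$.

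A suitable conjugate $g_i$ of $\operatorname{diag}(s^j,s^{-j},1)\in G$ satisfies $g_in_ig_i^{-1}=s^{2j}n_i$. Hence $g_iu_ig_i^{-1}\in U_{k+j}$, and
$$
\|u\xi-\xi\|\le\sum_i\|u_i\xi-\xi\|\le2\sum_i\|(1-e_{k+j})g_i\xi\|.
$$
Average over $u\in U_k$ and apply the Cauchy–Schwarz inequality. ∎

### The groupoid of the tower

Let $T=\bigsqcup_{k\ge0}U_k\backslash\Omega$. A point $x\in T$ is a $U_k$-orbit, and $|x|=k$ is its *level*. Each level is finite, and level $0$ consists of one point $o$.

Write $\omega\sim_k\omega'$ if two points of $\Omega$ lie in the same $U_k$-orbit. For $g\in G$ and $m\ge0$ put
$$
R(g,m)=\bigl\{(x,y)\in T\times T:\ \bigl||x|-|y|\bigr|\le m,\ \ \omega\sim_{|y|-m}g\omega'\text{ for some }\omega\in x,\ \omega'\in y\bigr\}.
$$

**Lemma 3.4.**

1. *With $m'=2m+j(g)$, we have $R(g,m)^{-1}\subset R(g^{-1},m')$ and $R(g,m)\circ R(g',m)\subset R(gg',m')$.*
2. *The rows and columns of $R(g,m)$ have bounded cardinality.*
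3. *If $g\ne g'$, then $R(g,m)\cap R(g',m)$ is finite.*

*Proof.* Let $(x,y)\in R(g,m)$. By (3.2), $\omega\sim_{|y|-m-j(g)}g\omega'$ for *all* $\omega\in x$ and $\omega'\in y$. Together with (3.2), this gives (1).

It also confines $x$, for given $y$, to one $U_{|y|-m-j(g)}$-orbit. Apart from finitely many $y$, this orbit contains at most $2^{8(2m+j(g))}$ points of each relevant level. Together with (1), this proves (2).

If the intersection in (3) were infinite, there would be points $\omega_n$ with $g\omega_n\sim_{k_n}g'\omega_n$ and $k_n\to\infty$. An accumulation point would contradict Lemma 3.1. ∎

Normalized characteristic functions identify $\ell^2(T)$ with $\bigoplus_{k\ge0}e_kL^2(\Omega)$. Call $(g,j)\in G\times\mathbb N$ *admissible* if $U_{k+j}\subset gU_kg^{-1}$ for all $k\ge0$. The admissible pairs form a semigroup, and every $g$ occurs in one.

For an admissible pair, let $b_{g,j}$ be the isometry of $\ell^2(T)$ that maps level $k$ to level $k+j$ by $\xi\mapsto g\xi$. Then
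$$
b_{g,j}\,b_{g',j'}=b_{gg',\,j+j'}.\tag{3.5}
$$
Put $w=b_{1,1}$. The matrix of $b_{g,j}$ is real and supported in $R(g,j)$. Outside the column of $o$, its nonzero entries equal $2^{-4j}$.

Call a subset of $T\times T$ *simple* if it lies in the diagonal, or if it is the graph of a partial bijection with disjoint domain and range. A set with bounded rows and columns is a finite union of simple sets. To see this, colour $T$ with finitely many colours so that distinct points at graph distance at most two get different colours.

By a countable closure process, we obtain a countable family $\mathcal R$ of subsets of $T\times T$ with these properties:

* It contains the diagonal, the singletons, all $R(g,m)$, and the supports of all $b_{g,j}$.
* It is closed under finite unions, differences, inverses and composition.
* Each member lies in a finite union of sets $R(g,m)$, and is a finite union of simple members.

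Let $\mathcal G$ be the Stone space of the Boolean ring $\mathcal R$. As for the coarse groupoid of [STY, Section 3], composition of partial bijections makes $\mathcal G$ an ample groupoid. It is principal, because it is covered by the closures of simple sets.

Its unit space $Y$ is a compactification of $T$. The subset $T$ is an open discrete orbit, with $\mathcal G|_T=T\times T$. Put $\partial=Y\setminus T$.

The locally constant functions in $C_c(\mathcal G)$ form a $*$-algebra $\mathcal A$ of matrices over $T$, each with finitely many distinct entries. It contains all $b_{g,j}$. The finite matrices form an ideal of $\mathcal A$.

By Lemma 3.4, each $\gamma\in\mathcal G|_\partial$ lies in the closure of a set $R(g,m)$ for exactly one $g$. Setting $c(\gamma)=g$ defines a locally constant homomorphism
$$
c\colon\mathcal G|_\partial\to G.
$$

### An infinite projection

Let $\sigma$ be a unital representation of $C^*_{\max}(\mathcal G)$ on $H$. Let $\widehat H\supset H$ be the Hilbert space inductive limit of
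$$H\xrightarrow{\sigma(w)}H\xrightarrow{\sigma(w)}\cdots.$$
By (3.5), each $b_{g,j}$ induces an isometry $\hat b_{g,j}$ of $\widehat H$, and $\hat w$ is unitary. The operator $v_g=\hat b_{g,j}\hat w^{-j}$ does not depend on $j$. This defines a unitary representation $v$ of $G$ that commutes with $\hat w$. The compression of $v_g$ to $H$ is $\sigma(a_g)$, where $a_g=w^{*j}b_{g,j}$.

Let $\nu$ be a symmetric probability measure on $G$ with finite generating support and $\nu(1)\ge\frac12$. By property (T), $\nu^{*n}$ converges in $C^*_{\max}(G)$ to the Kazhdan projection. Since $\sigma$ was arbitrary, the limit
$$
q=\lim_{n\to\infty}\sum_g\nu^{*n}(g)\,a_g
$$
exists in the maximal norm. It lies in the real $C^*$-algebra of $\mathcal G$. The operator $\sigma(q)$ is the compression to $H$ of the projection onto $\widehat H^G$.

**Proposition 3.6.** *The element $q$ is a projection, and $q=wqw^*+\delta_o$, where $\delta_o$ is the characteristic function of the unit $o$.*

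*Proof.* Every representation is the direct sum of a multiple of $\ell^2(T)$ and a representation that kills the finite matrices. We check the two cases separately.

On $\ell^2(T)$ we have $a_g=\bigoplus_k e_kge_k$. Since $G$ is dense in $L$, the operator $q$ projects onto the constant functions at each level. Both assertions follow.

Now suppose that $\sigma$ kills the finite matrices. Let $f_j$ be the projection of $\widehat H$ onto $\hat w^{-j}H$. Then $f_j\to1$ strongly. Fix $j$, and take $g_1,\dots,g_8$ from Lemma 3.3. We claim that
$$
\|(1-f_0)\xi\|^2\le32\sum_i\|(1-f_j)v_{g_i}\xi\|^2\qquad\text{for all }\xi\in\widehat H.\tag{3.7}
$$

By density we may assume $\xi=\hat w^{-n}\zeta$ with $\zeta\in H$ and $n\ge j$. Choose $l$ such that all $(g_i,l)$ are admissible, and put $t_i=w^{*(n-j+l)}b_{g_i,l}$. Then
$$
\|f_0\xi\|=\|\sigma(w^{*n})\zeta\|,\qquad\|f_jv_{g_i}\xi\|=\|\sigma(t_i)\zeta\|.
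$$
So we must show that $\sigma(\Delta)\ge0$ for the self-adjoint element
$$
\Delta=32\sum_i(1-t_i^*t_i)-(1-w^nw^{*n})\in\mathcal A.
$$

On $\ell^2(T)$, this element preserves levels. At a level $k>n$, the operator $w^nw^{*n}$ acts as $e_{k-n}$, and $t_i$ acts as $e_{k-n+j}g_i$. By Lemma 3.3, $\Delta$ is positive at all these levels.

By Lemma 3.4(1), $\Delta$ is supported in some $R(1,m)$. It is therefore block diagonal, with one block at level $k$ for each $U_{k-m}$-orbit. These blocks have bounded size, and their entries lie in a finite set. So only finitely many eigenvalues occur.

Hence there is a nonzero polynomial $\chi$, with only nonnegative roots, such that $\chi(\Delta)$ is a finite matrix. Then $\chi(\sigma(\Delta))=0$, so $\sigma(\Delta)\ge0$. This proves (3.7).

For $\xi\in\widehat H^G$, inequality (3.7) gives
$$\|(1-f_0)\xi\|\le16\,\|(1-f_j)\xi\|\qquad\text{for all }j.$$
Thus $\widehat H^G\subset H$, and $\sigma(q)$ is the projection onto $\widehat H^G$. Since $\hat w\widehat H^G=\widehat H^G$, we get $\sigma(wqw^*)=\sigma(q)$. Finally, $\sigma(\delta_o)=0$. ∎

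### Removing the topology at infinity

Proposition 3.6 carries the class of $\delta_o$ to infinity. So does any ray in $T$, for a topological reason. We now enlarge the space at infinity so that only the first mechanism survives. The use of probability measures goes back to Higson [Hig]. The cone below gives a weakly contractible algebra in the sense of Meyer and Nest [MN].

Let $P$ be the compact convex set of probability measures on $\mathbb P^2(\mathbb Q_2)$. The group $G$ has no fixed point in $P$, because such a point would be fixed by $L$. Taking barycentres shows that $P$ carries no $G$-invariant probability measure.

Let $M=(P\times[0,1))/(P\times\{0\})$ be the open cone on $P$, with apex $*$. Put
$$
Z=(T\times\{*\})\cup(\partial\times M).
$$
This is a closed subset of $Y\times M$, and it contains $T$ as an open subset.

The groupoid $\mathcal G$ acts on $Z$, through $c$ on the factor $M$. The action is continuous: on the closure of $R(g,m)$ it moves the second coordinate by $g$, and $g$ fixes the apex. Let
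$$D=C_0(Z,\mathbb R)\rtimes_{\max}\mathcal G.$$

**Lemma 3.8.** *The class of $\delta_o$ in $KO_0(D)$ is zero.*

*Proof.* Replacing $M$ by the closed cone gives a compact $\mathcal G$-space $\overline Z$ and an exact sequence
$$
0\to D\to C(\overline Z,\mathbb R)\rtimes_{\max}\mathcal G\to C(\partial\times P,\mathbb R)\rtimes_{\max}\mathcal G\to0.
$$
Regard $q$ and $w$ as elements of the middle algebra.

In the quotient we have $b_{g,j}\psi=(g\cdot\psi)b_{g,j}$ for $\psi\in C(P)$. So, for any unital representation of the quotient, $C(P)$ acts on $\widehat H$ covariantly with respect to $v$. A unit vector in $\widehat H^G$ would give a $G$-invariant probability measure on $P$. There is none, so $q$ maps to zero and $q\in D$.

The element $wq\in D$ is now a partial isometry from $q$ to $q-\delta_o$. ∎

Embed $\mathcal G^n$ in $\mathcal G^{n+1}$, and $Z^n$ in $Z^{n+1}$, by adding the coordinate $o$. These embeddings are open and closed. Put
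$$
\mathcal H=\bigcup_n\mathcal G^n,\qquad Z_\infty=\bigcup_nZ^n,\qquad O=\bigcup_nT^n.
$$
Then $\mathcal H$ is a principal ample groupoid acting on $Z_\infty$. The set $O\subset Z_\infty$ is an open discrete orbit, and $\mathcal H|_O=O\times O$. All function algebras below are real unless complexified.

**Proposition 3.9.** *Let $E$ be a separable real $C^*$-algebra with trivial action.*

1. *The algebra $(C_0(Z_\infty)\otimes E)\rtimes_{\max}\mathcal H$ and its complexification have zero K-theory.*
2. *For each compact open subgroupoid $\mathcal L\subset\mathcal H$, the same holds for $(C_0(Z_\infty\setminus O)\otimes E)|_{\mathcal L^{(0)}}\rtimes\mathcal L$.*

*Proof.* The algebra in (1) is the inductive limit of the maximal tensor products $E\otimes D^{\otimes n}$ under the maps $x\mapsto x\otimes\delta_o$. In K-theory these maps are exterior multiplication by $[\delta_o]$. They vanish by Lemma 3.8, which proves (1).

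For (2), choose $n$ with $\mathcal L\subset\mathcal G^n$. The space $Z^n\setminus T^n$ has a finite filtration by closed invariant subsets, with strata
$$
S_i=T^{i-1}\times(\partial\times M)\times Z^{n-i},\qquad1\le i\le n.
$$
It suffices to show that each $C_0(S_i)|_{\mathcal L^{(0)}}$ is $\mathcal L$-equivariantly contractible.

Fix $p_0\in P$. For $y\in\mathcal L^{(0)}$ with $y_i\in\partial$, let $\mathcal L^y$ be the finite set of arrows of $\mathcal L$ with range $y$, and put
$$
\beta(y)=\frac1{|\mathcal L^y|}\sum_{\gamma\in\mathcal L^y}c(\gamma_i)\,p_0\in P.
$$
The range map of $\mathcal L$ is a finite covering, so $\beta$ is locally constant. It is also equivariant.

Write $[p,r]$ for the coordinate in $M$, and suppress the other coordinates. For $0\le t\le1$, first send a function $F$ to
$$[p,r]\mapsto F([(1-t)p+t\beta(y),\,r]).$$
Then send it to
$$[p,r]\mapsto F([\beta(y),\,r+t]),$$
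read as $0$ when $r+t\ge1$. Together these form an equivariant homotopy of $*$-homomorphisms from the identity to zero. ∎

### Proof of Theorem 2.6

Form the mapping cylinder
$$
E=\{(a,h)\in A\oplus C([0,1],B):h(0)=\varphi(a)\}.
$$
It is homotopy equivalent to $A$. Evaluation at $1$ is a surjection $E\to B$ that corresponds to $\varphi$. Let $J$ be its kernel. Define the invariant ideal
$$
C_\varphi=C_0(O)\otimes E+C_0(Z_\infty)\otimes J\ \subset\ C_0(Z_\infty)\otimes E.
$$
If $A$ and $B$ are algebras of real-valued functions, so is $C_\varphi$.

The inclusion $\iota\colon C_0(O)\otimes E\to C_\varphi$ gives a commutative square
$$
\begin{array}{ccc}
KO^{\rm top}_*(\mathcal H;C_0(O)\otimes E)&\longrightarrow&KO_*(\mathcal K\otimes E)\\
\downarrow&&\downarrow\\
KO^{\rm top}_*(\mathcal H;C_\varphi)&\xrightarrow{\ \mu_{\mathbb R}\ }&KO_*(C_\varphi\rtimes_{\max}\mathcal H),
\end{array}
$$
where $\mathcal K$ denotes the compact operators on $\ell^2(O,\mathbb R)$.

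The upper map is an isomorphism by (F2), since $\mathcal H$ acts properly on $O$.

The quotient of $C_\varphi$ by the image of $\iota$ is $C_0(Z_\infty\setminus O)\otimes J$. By Proposition 3.9(2) and (F1), the left map is an isomorphism. So $\mu_{\mathbb R}$ is isomorphic to the right map.

The algebra $C_\varphi\rtimes_{\max}\mathcal H$ is the sum of the ideals
$$I_1=\mathcal K\otimes E\quad\text{and}\quad I_2=(C_0(Z_\infty)\otimes J)\rtimes_{\max}\mathcal H.$$
Their intersection is $I_1I_2=\mathcal K\otimes J$. Hence
$$
(C_\varphi\rtimes_{\max}\mathcal H)/I_2\cong\mathcal K\otimes B.
$$
By Proposition 3.9(1), this quotient map is an isomorphism in K-theory. Its restriction to $I_1$ is induced by $E\to B$. So the right map of the square is $\varphi_*$.

The complexified square gives the same conclusion for $\mu_{\mathbb C}$. ∎

### Variations

Lemma 3.8 passes from $D$ to its reduced quotient. With minimal tensor products, the proof of Proposition 3.9(1) therefore applies to reduced crossed products.

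The last step above used only that $I_1$ and $I_2$ are ideals with product $\mathcal K\otimes J$. It did not use exactness of the crossed product, so it also applies to the reduced completion.

The quotient maps from both completions onto $\mathcal K\otimes B$ are thus isomorphisms in K-theory. They are compatible with the map from the maximal to the reduced completion. This proves Theorem 2.4. ∎

The construction does not give a group. For that one would like $\mathcal G$ to be equivalent to a transformation groupoid, for instance through a coarse embedding of $T$ into a countable group. We do not know whether such an embedding exists.
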